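\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\orho}{\bar\rho}
\newcommand{\one}{\mathbf{1}}

\title{A short proof that slots linearize the Box-Ball System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferrari, Nguyen, Rolla and Wang proved that the Box-Ball System on $\Z$ is
linear in the slot decomposition: each step translates the $k$-th component by
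$k$ plus an offset determined by the higher components. We give a short,
self-contained proof of this theorem, including the tracking of solitons and the
value of the offset. We identify solitons with a stack and compare the stacks of
two consecutive configurations. The label of a soliton's slot can be computed
from the tails alone or from the heads alone, and the theorem follows by
subtracting the two formulas. We then deduce the results of the same authors on
invariant measures and soliton speeds. Their recursion for the speeds turns out
to need no independence assumption, and their speed equations have a unique
solution at every density below $\frac12$.
\end{abstract}

\section*{Overview}

A ball configuration is a sequence $\eta\in\{0,1\}^\Z$, where $1$ stands for a
box holding a ball and $0$ for an empty box. In one step of the \emph{Box-Ball
System} (BBS), a carrier sweeps the line from the left, collects every ball it
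meets, and leaves one ball in each empty box it meets while loaded. The result
is called $T\eta$. Takahashi and Satsuma~\cite{TS} introduced this dynamics and
found that the balls can be grouped with empty boxes into conserved
\emph{solitons}. The following example has three of them.
\[
\begin{array}{r|ccccccccccccc}
x&1&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
\eta&1&1&0&1&1&0&0&0&0&1&0&0&0\\
\text{soliton}&a&a&b&b&a&a&a&a&\cdot&c&c&\cdot&\cdot\\ \hline
T\eta&0&0&1&0&0&1&1&1&0&0&1&0&0\\
\text{soliton}&\cdot&\cdot&b&b&\cdot&a&a&a&a&a&c&c&a
\end{array}
\]
Ferrari, Nguyen, Rolla and Wang~\cite{FNRW} locate a soliton with $k$ balls by
counting certain boxes, called $k$-slots. Their central result
\cite[Theorem~3.1]{FNRW} says that, on this scale, the soliton advances exactly
$k$ units per step whatever collisions it undergoes. The slot decomposition has
since been used for invariant measures~\cite{FG} and
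hydrodynamics~\cite{CS}, and has been extended to continuous
configurations~\cite{ABFG}.

The original proof tracks solitons by an induction on the number of balls. It
then describes how nested solitons move, follows the slots through a case
analysis in which a smallest soliton is removed, and extends each of these steps
from finite to infinite configurations. For finitely many balls, the BBS is also
linearized by rigged configurations~\cite{Tak,KOSTY} and by
$10$-elimination~\cite{MIT}, with an elementary proof due to Kakei, Nimmo,
Tsujimoto and Willox~\cite{KNTW}. Mucciconi, Sasada, Sasamoto and
Suda~\cite{MSSS} linearize the half-line system through a carrier with numbered
seats, and then identify their coordinates with slots and with riggings.
Suda~\cite{Suda} carries this method to the whole line.

Our proof works directly with solitons and slots on $\Z$. It needs no
description of collisions, no second system of coordinates, and no approximation
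by finite configurations. It has two steps. First, we run the Takahashi--Satsuma
algorithm with a stack, on $\eta$ and $T\eta$ simultaneously. Above the first
finite block of $\eta$ the two stacks are identical, and so the empty boxes of
each soliton become the occupied boxes of a soliton. Second, the stack gives two
formulas for the slot of a soliton, one using the empty boxes of solitons and
the other using the occupied ones. We apply the first to $\eta$ and the second
to $T\eta$ at the same site, and subtract.

Several ingredients are borrowed. The stack is the data stream algorithm of
\cite[\S7]{FNRW}. Comparing two labelings that differ by $k$ is the mechanism
of~\cite{KNTW}, where they come from $10$- and $01$-eliminations. The function
$W_k$ used below is the load of the carrier of capacity $k$ of~\cite{TM}, and
\eqref{eq:Wends} corresponds to \cite[Lemma~3.1]{MSSS}. The downward induction
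that ends \S\ref{sec:evolution} is from~\cite{FNRW}. What we add is the
comparison of the two stacks, and the observation that the slot count, offset
included, can be read directly from the stack.

Definitions and statements are in \S\ref{sec:results}. The whole proof of the
main result, Theorem~\ref{thm:main}, is in \S\ref{sec:stack} and
\S\ref{sec:evolution}. The last two sections are applications and are
independent of each other: \S\ref{sec:measures} treats invariant measures and
\S\ref{sec:speeds} treats speeds. The only outside result used is Birkhoff's
Ergodic Theorem, and only in those two sections.

\section{Preliminaries and results}
\label{sec:results}

We use the definitions of~\cite{FNRW}. A \emph{walk} representing $\eta$ is a
function $\xi:\Z\to\Z$ with $\xi(x)-\xi(x-1)=2\eta(x)-1$. A site $x$ is a
\emph{record} if $\xi(x)<\xi(y)$ for all $y<x$, and the sites between two
consecutive records form an \emph{excursion}. Let $\cW_*$ be the set of walks
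having a record at every height. The record at height $-j$ is called
\emph{Record~$j$}, and its position is denoted by $r(\xi,j)$. For $\xi\in\cW_*$
put
\[
T\xi(x):=2\min_{y\le x}\xi(y)-\xi(x).
\]
Thus $T\eta(x)=0$ at records, and $T\eta(x)=1-\eta(x)$ at all other sites.

Let $\cW\subseteq\cW_*$ consist of the walks such that $\xi(x)/x\to2\lambda-1$
as $|x|\to\infty$, for some $\lambda\in(0,\frac12)$, and let $\cX$ be the
corresponding set of configurations. The running minimum of such a walk has the
same asymptotic slope, so $T\cW\subseteq\cW$. The shift acts on any sequence by
$\theta\eta(x):=\eta(x+1)$.

\subsection{Identifying and tracking solitons}

The \emph{Takahashi--Satsuma algorithm} treats each excursion separately, padded
with infinitely many zeros on both sides. A \emph{run} is a maximal string of
equal letters. Find the leftmost run that is not shorter than its predecessor,
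and let $k$ be the length of that predecessor. The predecessor and the next $k$
letters form a \emph{$k$-soliton}. Delete them, and repeat until only zeros
remain.

We regard a $k$-soliton $\gamma$ as a set of $2k$ sites. Its \emph{head}
$\cH(\gamma)$ consists of its occupied sites
$\cH_1(\gamma)<\dots<\cH_k(\gamma)$, and its \emph{tail} $\cT(\gamma)$ of its
empty sites $\cT_1(\gamma)<\dots<\cT_k(\gamma)$.

\begin{proposition}[{\cite[Proposition~1.3]{FNRW}}]
\label{prop:track}
If $\xi,T\xi\in\cW_*$, then the tails of the solitons of $\xi$ are exactly the
heads of the solitons of $T\xi$.
\end{proposition}

This is proved in \S\ref{sub:track}. It assigns to each $k$-soliton
$\gamma=\gamma^0$ of $\xi$ a $k$-soliton $\gamma^t$ of $T^t\xi$, through the
rule $\cH(\gamma^{t+1})=\cT(\gamma^t)$.

\subsection{Slot decomposition}

A \emph{$k$-slot} is a record, or a site $\cH_j(\gamma)$ or $\cT_j(\gamma)$ with
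$j>k$. List the $k$-slots in increasing order as $s_k(\xi,i)$, $i\in\Z$, with
$s_k(\xi,0)=r(\xi,0)$. By Lemma~\ref{lem:nest} below, each $k$-soliton $\gamma$
lies strictly between $s_k(\xi,i)$ and $s_k(\xi,i+1)$ for some $i$. We say that
$\gamma$ is \emph{appended} to the $i$-th $k$-slot, and call $\iota(\gamma):=i$
its \emph{label}. The \emph{$k$-th component} of $\xi$ is
\[
M_k\xi(i):=\text{number of $k$-solitons with label $i$},\qquad i\in\Z,
\]
and $M\xi:=(M_k\xi)_{k\ge1}$.

Let $J^t_m\xi$ be the number of $m$-solitons $\gamma$ that \emph{cross
Record~$0$} by time $t$, meaning that $\gamma$ is to the left of $r(\xi,0)$ and
$\gamma^t$ is to the right of $r(T^t\xi,0)$. The \emph{offsets} and the
\emph{tagged slots} are
\begin{equation}
\label{eq:offset}
o^t_k(\xi):=\sum_{m>k}2(m-k)J^t_m\xi,
\qquad
s^t_k(\xi,i):=s_k\big(T^t\xi,\,o^t_k(\xi)+i\big).
\end{equation}
We also use the first definition with $k=0$.

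\begin{theorem}[{\cite[Theorem~3.1]{FNRW}}]
\label{thm:main}
Suppose that $\xi,T\xi,\dots,T^t\xi\in\cW_*$, as is the case for every
$\xi\in\cW$. Then the offsets are finite, and the following hold for every
$k\ge1$.
\begin{enumerate}
\item[\rm(a)] Each $k$-soliton $\gamma$ passes exactly $kt$ tagged $k$-slots:
\[
\#\big\{i\in\Z:\ \gamma\subseteq(-\infty,s_k(\xi,i)),\
\gamma^t\subseteq[s^t_k(\xi,i),\infty)\big\}=kt.
\]
\item[\rm(b)] $M_kT^t\xi(i)=M_k\xi\big(i-o^t_k(\xi)-kt\big)$ for all $i\in\Z$.
\item[\rm(c)] The offset $o^t_k(\xi)$ is a function of $(M_m\xi)_{m>k}$. Hence
$M_kT^t\xi$ is a function of $(M_m\xi)_{m\ge k}$.
\end{enumerate}
\end{theorem}

If there are no balls to the left of Record~$0$, the offsets vanish, and (b) is
the half-line statement \cite[Theorem~1.4]{FNRW}.

\subsection{Invariant measures}

When the origin is a record of $\eta$, we define $M\eta$ using the walk with
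$r(\xi,0)=0$.

\begin{theorem}[{\cite[Theorem~1.5]{FNRW}}]
\label{thm:invariant}
Let $\zeta=(\zeta_k)_{k\ge1}$ be a family of independent stationary sequences of
non-negative integers, indexed by $\Z$. Suppose that
$\sum_kk\,\E\zeta_k(0)<\infty$ and that $\zeta\not\equiv0$ almost surely. There
is exactly one shift-invariant probability $\mu$ on $\cX$ under which, given a
record at the origin, $M\eta$ has the law of $\zeta$. It is $T$-invariant, and
it is shift-ergodic if each $\zeta_k$ is i.i.d.
\end{theorem}

\subsection{Asymptotic speeds}

For a shift-ergodic probability $\mu$ on $\cX$, let $\orho_m$ be the probability
that the origin is the leftmost site of an $m$-soliton. The ball density is
$\lambda=\sum_mm\orho_m<\frac12$, and the density of $k$-slots is
\[
\sigma_k:=1-2\sum_m(m\wedge k)\orho_m\ \ge\ 1-2\lambda>0.
\]

\begin{theorem}
\label{thm:speeds}
Let $\mu$ be a shift-ergodic and $T$-invariant probability on $\cX$. Almost
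surely, $\frac1t\min\gamma^t\to v_k$ for every $k$ and every $k$-soliton
$\gamma$, where $v_k$ is given by the recursion
\begin{equation}
\label{eq:recursion}
\sigma_kv_k=k(1-2\lambda)+2\sum_{m<k}(k-m)\orho_mv_m.
\end{equation}
The sequence $(v_k)_k$ is finite, positive and strictly increasing, and it is
the only real solution of
\begin{equation}
\label{eq:system}
v_k=k+\sum_{m}2(m\wedge k)\orho_m(v_k-v_m),\qquad k\ge1.
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{FNRW} and answers two questions raised there.
First, with $w_k=\sigma_k/(1-2\lambda)$, $\alpha_k=\orho_k/\sigma_k$ and
$s_k=w_kv_k$, equation~\eqref{eq:recursion} reads
$s_k=k+\sum_{m<k}2(k-m)s_m\alpha_m$. This is the recursion of
\cite[Theorem~1.2]{FNRW}, which assumes independent i.i.d.\ components. Second,
uniqueness for~\eqref{eq:system} is proved in~\cite{FNRW} for non-negative
solutions when $\lambda<\frac14$, and in \cite[Lemma~5.1]{CS} when there are
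finitely many soliton sizes. An explicit solution in terms of the $\sigma_k$
appears in the physics literature~\cite{KMP}. Further formulas for the speeds
are in~\cite{OSS,Suda}, and the latter relates them to mean carrier loads for
the measures of~\cite{FG}.

\section{Solitons from a stack}
\label{sec:stack}

Fix $\xi\in\cW_*$. We read its configuration $\eta$ from left to right,
maintaining a \emph{stack} of \emph{blocks} $A_0,A_1,\dots,A_n$. The bottom
block $A_0$ stands for an infinite run of zeros, and $|A_0|=\infty$. The other
blocks are finite non-empty sets of sites. Odd blocks carry the letter $1$ and
even blocks the letter $0$. At a record the stack is $A_0$ alone. Each
subsequent site $x$ is read in two moves.
\begin{description}
\item[Push.] Add $x$ to the top block if that block has the letter $\eta(x)$.
Otherwise open a new top block $\{x\}$. Let $C(x)$ be the top block at this
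moment.
\item[Pop.] If the two top blocks now have equal sizes, remove both.
\end{description}
After each reading the top block has the letter just read, and
\begin{equation}
\label{eq:decreasing}
|A_0|>|A_1|>\dots>|A_n|.
\end{equation}

The first pop occurs in the leftmost run that is not shorter than its
predecessor, and it removes the first soliton of the Takahashi--Satsuma
algorithm. It leaves the stack we would have had if that soliton had been
deleted beforehand. By induction, the popped pairs of blocks are exactly the
solitons. A pop removes equally many zeros and ones, so
\[
\xi(x)-\min_{y\le x}\xi(y)=|A_1|-|A_2|+|A_3|-\cdots,
\]
and by~\eqref{eq:decreasing} this vanishes only when $n=0$. Hence the sites
pushed into $A_0$ are exactly the records, and the solitons of an excursion
partition it. If $x$ is not a record, then $C(x)$ is the initial segment, up to
$x$, of the head or tail containing $x$.

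\begin{lemma}
\label{lem:nest}
If $\gamma$ is a $k$-soliton, every site of $[\min\gamma,\max\gamma]$ belongs to
$\gamma$ or to a smaller soliton. In particular, this interval contains no
$k$-slot.
\end{lemma}

\begin{proof}
The lower block $A$ of $\gamma$ stays on the stack while this interval is read.
A site of the interval outside $\gamma$ is pushed above $A$, so it belongs to a
soliton whose two blocks lie above $A$. Just before the upper one is opened, the
lower one has its final size, and by~\eqref{eq:decreasing} this is less than
$|A|\le k$.
\end{proof}

\subsection{Tails become heads}
\label{sub:track}

\begin{proof}[Proof of Proposition~\ref{prop:track}]
Read $\eta$ and $T\eta$ simultaneously. We claim that the following holds after
each site.
\begin{quote}
$(*)$ If the stack of $\eta$ is $A_0,A_1,\dots,A_n$ with $n\ge1$, then the stack
of $T\eta$ ends with $B,A_2,\dots,A_n$, where $B$ is a block of zeros, possibly
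the bottom one, with $|B|\ge|A_1|$.
\end{quote}
At records of $\eta$ the claim is vacuous, so we may use induction inside each
excursion of $\eta$, where $T\eta=1-\eta$. Suppose that the next site $x$ is
pushed into $A_j$, with $j\ge1$.

If $j=1$, then $T\eta$ pushes $x$ into a block of zeros whose new size is at
least the new size of $A_1$. This is trivial if $A_1=\{x\}$, and otherwise $B$
and $A_1$ both grow by one. There is no pop for $\eta$, and a pop for $T\eta$
exposes an even longer block of zeros. So $(*)$ persists.

If $j\ge2$, then $(*)$ shows that the two top blocks had opposite letters. So
$x$ opens a new block in both stacks or joins the same block in both, and after
the push the stack of $T\eta$ ends with $B,A_2,\dots,A_j$. For $j\ge3$, both
stacks pop or neither does. For $j=2$, either $|A_2|<|A_1|\le|B|$ and neither
pops, or the stack of $\eta$ is reduced to $A_0$. Again $(*)$ persists.

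Now $T\eta(x)=1$ exactly when $x$ is in a tail of $\eta$. For these sites
$j\ge2$, so $C(x)$ is the same set for $\eta$ and for $T\eta$. The maximal sets
among these $C(x)$ are at once the tails of $\eta$ and the heads of $T\eta$.
\end{proof}

\subsection{Two formulas for the label}
\label{sub:label}

For $G\subseteq\Z$, write $G(x,y]:=\#(G\cap(x,y])$ if $x\le y$, and
$G(x,y]:=-G(y,x]$ if $x>y$. Let $U_k$ be the set of all sites $\cH_j(\gamma)$
with $j\le k$, and $D_k$ the set of all sites $\cT_j(\gamma)$ with $j\le k$,
where $\gamma$ ranges over solitons of all sizes. Then $U_k$, $D_k$ and the set
of $k$-slots partition $\Z$.

\begin{lemma}
\label{lem:label}
Let $r=r(\xi,0)$ and let $\gamma$ be a $k$-soliton. Then
\begin{align}
\iota(\gamma)&=x-r-2D_k(r,x] &&\text{for } x=\cT_k(\gamma),\label{eq:tail}\\
\iota(\gamma)&=x-r-2U_k(r,x]+k &&\text{for } x=\cH_k(\gamma).\label{eq:head}
\end{align}
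\end{lemma}

\begin{proof}
Put $W_k(x):=U_k(r,x]-D_k(r,x]$. Each soliton has equally many sites in $U_k$
and $D_k$, so whole excursions and solitons already popped contribute nothing.
In terms of the stack just after $x$ is pushed, this gives
\begin{equation}
\label{eq:W}
W_k(x)=\sum_{i=1}^n(-1)^{i-1}\big(|A_i|\wedge k\big).
\end{equation}
If $x$ is $\cT_k(\gamma)$ or $\cH_k(\gamma)$, the top block has size $k$, so the
terms are alternately $k$ and $-k$. Their number is even in the first case and
odd in the second. Therefore
\begin{equation}
\label{eq:Wends}
W_k(\cT_k(\gamma))=0,\qquad W_k(\cH_k(\gamma))=k.
\end{equation}
For any $x\in\gamma$, the label is the signed number of $k$-slots in $(r,x]$,
namely $\iota(\gamma)=x-r-U_k(r,x]-D_k(r,x]$. Substituting~\eqref{eq:Wends}
gives both formulas.
\end{proof}

\section{Evolution of components}
\label{sec:evolution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
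Consider one step, and write $r=r(\xi,0)$ and $r'=r(T\xi,0)$. Since $T\xi(r)=0$,
we have $r'\le r$. A soliton $\gamma$ lies entirely on one side of $r$, the
soliton $\gamma^1$ lies entirely on one side of $r'$, and both contain
$\cT(\gamma)$. So either $\cT(\gamma)\subseteq(r',r]$ and $\gamma$ crosses
Record~$0$, or $\cT(\gamma)$ misses $(r',r]$ and $\gamma$ stays on its side of
Record~$0$. In particular, finitely many solitons cross and none crosses
backwards. Moreover $T\xi(r')=T\xi(r)$, so exactly half of the sites of $(r',r]$
are occupied in $T\eta$, that is, belong to tails of $\eta$. Hence
\begin{equation}
\label{eq:between}
D_k(r',r]=\sum_m(m\wedge k)J^1_m\xi,
\qquad
r-r'=\sum_m2m\,J^1_m\xi.
\end{equation}

Let $\gamma$ be a $k$-soliton and $x=\cT_k(\gamma)=\cH_k(\gamma^1)$. By
Proposition~\ref{prop:track}, the set $U_k$ of $T\xi$ is the set $D_k$ of $\xi$.
Subtracting~\eqref{eq:tail} for $\gamma$ from~\eqref{eq:head} for $\gamma^1$,
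and using~\eqref{eq:between}, we get
\[
\iota(\gamma^1)-\iota(\gamma)=k+(r-r')-2D_k(r',r]=k+o^1_k(\xi).
\]
As there are no backward crossings, $J^t_m\xi=\sum_{s=0}^{t-1}J^1_mT^s\xi$. So
$\sum_mJ^t_m\xi<\infty$, the offsets are finite, and
\begin{equation}
\label{eq:linear}
\iota(\gamma^t)=\iota(\gamma)+kt+o^t_k(\xi).
\end{equation}
This gives (b), because $\gamma\mapsto\gamma^t$ is a bijection between the
$k$-solitons of $\xi$ and those of $T^t\xi$. It also gives (a), where the
conditions on $i$ say that $\iota(\gamma)<i\le\iota(\gamma^t)-o^t_k(\xi)$.

Finally, $\gamma$ crosses Record~$0$ by time $t$ if and only if
$\iota(\gamma)<0\le\iota(\gamma^t)$. By~\eqref{eq:linear},
\begin{equation}
\label{eq:J}
J^t_m\xi=\sum_{i=1}^{mt+o^t_m(\xi)}M_m\xi(-i),
\end{equation}
and $o^t_m$ involves only the $J^t_\ell$ with $\ell>m$. Take two walks whose
components agree above $k$. Both have $J^t_m=0$ for large $m$, so downward
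induction in~\eqref{eq:J} shows that they have the same $J^t_m$ for all $m>k$.
This proves (c), also for $k=0$.
\end{proof}

\section{Invariant measures}
\label{sec:measures}

Here we prove Theorem~\ref{thm:invariant}. The reconstruction and the
conditioning argument follow~\cite{FNRW}, and the diagrams are the slot diagrams
of~\cite{FG}. The passage from walks to configurations is a form of the Palm
argument of Harris~\cite{Har}.

\subsection{Reconstructing the walk}

Let $\cM$ be the set of families $(\zeta_k(i))_{k\ge1,\,i\in\Z}$ of non-negative
integers with $\sum_k\zeta_k(i)<\infty$ for each $i$.

\begin{lemma}
\label{lem:bijection}
The map $\xi\mapsto(r(\xi,0),M\xi)$ is a bijection from $\cW_*$ onto
$\Z\times\cM$.
\end{lemma}

\begin{proof}
In this section an excursion includes the record preceding it. Its
\emph{diagram} is $(z_k)_{k\ge1}$, where the vector $z_k$ lists how many
$k$-solitons are appended to each of its $k$-slots. The sum $|z_k|$ of the
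entries vanishes for large $k$, and $z_k$ has length
\begin{equation}
\label{eq:nk}
n_k=1+\sum_{m>k}2(m-k)|z_m|.
\end{equation}
The same formula with $k=0$ gives the length $n_0$ of the excursion.

We claim that every family with these two properties is the diagram of exactly
one excursion. After a $k$-slot with letter $a$ has been read, the top block has
letter $a$ and size greater than $k$. Inserting at this point copies of the word
made of $k$ letters $1-a$ followed by $k$ letters $a$ creates $k$-solitons and
restores the stack, so the other solitons are unaffected. Conversely, suppose
that an excursion has no soliton smaller than $k$. By Lemma~\ref{lem:nest}, each
of its $k$-solitons is a word of this form on consecutive sites, and deleting it
does not affect the others. It is opened on top of a block of size greater than
$k$. So the preceding site is a $k$-slot if it caused no pop, and if it caused a
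pop it is a $k$-slot or the last site of another $k$-soliton. Thus the excursion
arises in exactly one way, by such insertions, from an excursion whose solitons
are all larger than $k$. Downward induction on $k$ proves the claim.

The component $M_k\xi$ is the concatenation of the vectors $z_k$ of the
successive excursions. Its $i$-th entry comes from an excursion between Records
$-|i|$ and $|i|+1$, so $M\xi\in\cM$. Conversely, each $\zeta\in\cM$ can be cut
into diagrams in exactly one way. Indeed, the diagram starting at index $0$ must
have $z_k=(\zeta_k(0),\dots,\zeta_k(n_k-1))$, with $n_k=1$ for large $k$. As
$\zeta_k(0)=0$ for large $k$, downward recursion in~\eqref{eq:nk} gives exactly
one such diagram. Remove it and repeat, and do the same leftwards from index
$-1$.
\end{proof}

\subsection{Construction of the measures}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
Put $\alpha_k=\E\zeta_k(0)$. Since $\sum_k\alpha_k<\infty$, the law $\PP$ of
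$\zeta$ is carried by $\cM$. Let $\nu$ be the product of counting measure on
$\Z$ with $\PP$, viewed as a measure on $\cW_*$ through
Lemma~\ref{lem:bijection}. It is preserved by every map of the form
\begin{equation}
\label{eq:triangular}
(r,\zeta)\mapsto\big(r+a_0,\ (\theta^{a_k}\zeta_k)_{k\ge1}\big),
\qquad a_k\text{ a measurable function of }(\zeta_m)_{m>k}.
\end{equation}
Indeed, conditioning on $(\zeta_m)_{m>k}$ fixes $a_k$ and the new components
above $k$, while $\theta^{a_k}\zeta_k$ keeps the law of $\zeta_k$. So the new
components are again independent with the same laws, and counting measure is
unchanged by translation. The shift $\theta$ on walks has the
form~\eqref{eq:triangular}. So does the vertical shift $V\xi:=\xi+1$, with
$a_k=n_k$ computed for the excursion at Record~$0$. In particular, the sequence
of excursions is stationary under $\PP$.

Next we show that $\nu$ is carried by $\cW$. Suppose first that
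$\zeta_k\equiv0$ for $k>N$, and let $L_k:=1+\sum_{m>k}2m|z_m|\ge n_k$. Since
$n_k$ is independent of $\zeta_k$, we have $\E|z_k|=\alpha_k\E n_k$, whence
$\E L_{k-1}\le(1+2k\alpha_k)\E L_k$. As $L_N=1$ and $L_0=n_0$,
\[
\E n_0\le\prod_{k\ge1}(1+2k\alpha_k)<\infty.
\]
Fatou's lemma extends this bound to general $\zeta$, because erasing the
components above $N$ leaves $n_0$ unchanged for all large $N$. By the Ergodic
Theorem, $r(\xi,j)/j$ converges a.s.\ to the same finite limit $w$ as
$j\to\pm\infty$. On the invariant event $\{w=1\}$ all excursions a.s.\ have
length $1$, so $w>1$ a.s. Between Records $j$ and $j+1$ the walk is within
$r(\xi,j+1)-r(\xi,j)=o(|j|)$ of $-j$. Hence $\xi(x)/x\to-1/w\in(-1,0)$, and
$\xi\in\cW$.

By Theorem~\ref{thm:main} and~\eqref{eq:between}, the map $T$ also has the
form~\eqref{eq:triangular}, with $a_k=-k-o^1_k$ for $k\ge0$. These functions are
measurable, being the limits as $N\to\infty$ of the values obtained by starting
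the recursion~\eqref{eq:J} from $J^1_m=0$ for $m>N$. So $T$ preserves $\nu$.

Call a measurable set $\Sigma\subseteq\cW$ a \emph{section} if it contains
exactly one walk for each configuration. For measurable $G\subseteq\cX$ define
\[
\bar\mu(G):=\nu\big(\Sigma\cap\{\eta\in G\}\big).
\]
This does not depend on $\Sigma$: if $\Sigma'$ is another section, the maps
$V^{-j}$ carry the partition $(\Sigma\cap V^j\Sigma')_{j\in\Z}$ of $\Sigma$ to a
partition of $\Sigma'$, preserving both $\nu$ and $\eta$. Since $T$ commutes
with $V$, the preimage $T^{-1}\Sigma$ in $\cW$ is a section, and therefore
\[
\bar\mu(T^{-1}G)=\nu\big(T^{-1}(\Sigma\cap\{\eta\in G\})\big)=\bar\mu(G).
\]
The same holds for $\theta$. The section $\{r(\xi,0)\le0<r(\xi,1)\}$ shows that
$\bar\mu$ has total mass $\E n_0$, and that $\mu:=\bar\mu/\E n_0$ has the
required conditional law.

For uniqueness, decompose according to the last record in $(-\infty,0]$. Any
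shift-invariant probability $\mu$ on $\cX$ satisfies
\[
\mu(G)=\sum_{i\ge0}\mu\big(\text{$0$ is a record, $(0,i]$ contains no record, }
\theta^i\eta\in G\big).
\]
So it is determined by its conditional law given a record at the origin, which
in turn is determined by the law of $M\eta$.

Finally, let each $\zeta_k$ be i.i.d. Prescribing the diagrams of the excursions
at Records $-j,\dots,j$ prescribes $\zeta$ on disjoint deterministic sets of
coordinates, so the excursions are i.i.d. A shift-invariant event for $\eta$ is
a shift-invariant event for the sequence of excursions. It has probability $0$
or $1$ under $\PP$, and hence under $\mu$.
\end{proof}

\section{Asymptotic speed of solitons}
\label{sec:speeds}

Let $\mu$ be as in Theorem~\ref{thm:speeds}, and write $\mu(f)=\int f\,d\mu$. We
show that the number of $k$-slots is asymptotically a linear function of space
and time. Since a $k$-soliton passes $k$ slots per step, this determines its
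speed.

\subsection{Height functions}

For a function $f$ on $\cX$, write $f(x,t):=f(\theta^xT^t\eta)$. Suppose that
$f$ and $g$ are bounded and measurable and satisfy the conservation law
\begin{equation}
\label{eq:conservation}
f(x,t+1)-f(x,t)=g(x-1,t)-g(x,t).
\end{equation}
Then there is a unique \emph{height function} $F$ with $F(0,0)=0$ and
\[
F(x,t)-F(x-1,t)=f(x,t),\qquad F(x,t+1)-F(x,t)=-g(x,t).
\]
The next lemma is a bounded version of the ergodic theorem for
cocycles~\cite{BD}. We include a direct proof.

\begin{lemma}
\label{lem:height}
Almost surely, $F(x,t)=x\mu(f)-t\mu(g)+o(|x|+t)$ as $t\to\infty$, uniformly in
$x$.
\end{lemma}

\begin{proof}
By the Ergodic Theorem for $T$, the ratio $F(0,t)/t$ converges a.s.\ to a limit
with mean $-\mu(g)$. Since $F(1,t)-F(0,t)$ is bounded, the limit is
shift-invariant, hence constant.

Fix $\varepsilon>0$, and let $G_N$ be the event that
$|F(x,0)-x\mu(f)|\le\varepsilon|x|+N$ for all $x$. By the Ergodic Theorem for
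$\theta$ and $\theta^{-1}$, almost every $\eta$ lies in some $G_N$. By the
Ergodic Theorem for $T$, the orbit of almost every $\eta\in G_N$ visits $G_N$
with a positive limiting frequency. So the last visit $s\le t$ satisfies
$t-s=o(t)$. As $g$ is bounded, $F(x,t)=F(x,s)+o(t)$ uniformly in $x$, and
$F(x,s)$ is within $\varepsilon|x|+N$ of
$F(0,s)+x\mu(f)=x\mu(f)-t\mu(g)+o(t)$. Now let $\varepsilon\to0$ along a
sequence.
\end{proof}

\subsection{Existence of speeds}

Let $f$ be the indicator that $0\in U_k$, and let $g=W_k(0)$. By~\eqref{eq:W},
$g$ depends only on $\eta$ and lies in $[0,k]$. The increments of $W_k$ are
$\one_{U_k}-\one_{D_k}$, so Proposition~\ref{prop:track}
gives~\eqref{eq:conservation}. By shift invariance, for each $j\le m$ the origin
is the $j$-th head site of an $m$-soliton with probability $\orho_m$. Hence
$1-2\mu(f)=\sigma_k$. Define
\[
\Phi(x,t):=x-2F(x,t)+g(x,t).
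\]
Then $\Phi(x,t)-\Phi(x-1,t)$ is the indicator that $x$ is a $k$-slot of
$T^t\eta$. So for a $k$-soliton $\gamma$, the function $\Phi(\cdot,t)$ is
constant on $\gamma^t$. At $x=\cT_k(\gamma^t)=\cH_k(\gamma^{t+1})$,
equation~\eqref{eq:Wends} gives
\[
\Phi(x,t+1)-\Phi(x,t)=g(x,t)+g(x,t+1)=k.
\]
Thus $\Phi(x_t,t)=kt+\Phi(x_0,0)$ for any choice of sites $x_t\in\gamma^t$. By
Lemma~\ref{lem:height}, $\sigma_kx_t+2t\mu(g)=kt+o(|x_t|+t)$. Since
$\sigma_k>0$, it follows that almost surely
\begin{equation}
\label{eq:vk}
\frac{x_t}{t}\longrightarrow v_k:=\frac{k-2\mu(W_k(0))}{\sigma_k}.
\end{equation}
We take this as the definition of $v_k$ also when $\orho_k=0$.

\subsection{Equations for the speeds}

For $j\le m$, now let $f$ be the indicator that the origin is the $j$-th head
site of an $m$-soliton, and let
\[
g=g_{m,j}:=\sum_{m\text{-solitons }\gamma}
\big(\one\{\cH_j(\gamma)\le0\}-\one\{\cT_j(\gamma)\le0\}\big).
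\]
By Lemma~\ref{lem:nest}, distinct $m$-solitons span disjoint intervals, so
$|g|\le1$. Proposition~\ref{prop:track} again gives~\eqref{eq:conservation}, and
the height function satisfies
\[
F(y,t+1)-F(x,t)=\sum_{m\text{-solitons }\gamma}
\big(\one\{\cT_j(\gamma^t)\le y\}-\one\{\cH_j(\gamma^t)\le x\}\big).
\]
If $x$ and $y$ are the $j$-th head and tail sites of one $m$-soliton at time
$t$, every term vanishes, by the same disjointness. So $F(\cH_j(\gamma^t),t)$
does not depend on $t$. Lemma~\ref{lem:height} and~\eqref{eq:vk} then give
$\mu(g_{m,j})=\orho_mv_m$ when $\orho_m>0$. When $\orho_m=0$, both sides vanish.

The partial sum $\sum_{m=j}^Ng_{m,j}$ is the sum of $(-1)^{i-1}$ over those
blocks $A_i$, $i\ge1$, of the stack at the origin that have at least $j$ sites
and belong to solitons of size at most $N$. Going up the stack, block sizes do
not increase, and by Lemma~\ref{lem:nest} neither do soliton sizes. So these
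blocks are consecutive, and the partial sum is at most $1$ in absolute value.
Since $W_k(0)=\sum_{j\le k}\sum_{m\ge j}g_{m,j}$, bounded convergence yields
\begin{equation}
\label{eq:current}
\mu(W_k(0))=\sum_m(m\wedge k)\orho_mv_m.
\end{equation}
Substituting this into~\eqref{eq:vk} gives~\eqref{eq:system}.

Let $u$ be any real solution of~\eqref{eq:system}. Convergence of the series
there means that $c:=\sum_m\orho_mu_m$ converges. Using
$m\wedge k=k-(k-m)^+$, we rewrite the system as
\begin{equation}
\label{eq:u}
\sigma_ku_k=k(1-2c)+2\sum_{m<k}(k-m)\orho_mu_m.
\end{equation}
By~\eqref{eq:W} we have $W_1(0)=\eta(0)$, so \eqref{eq:current} with $k=1$ shows
that $c=\lambda$ when $u=v$. This proves~\eqref{eq:recursion}, and then $v_k>0$
by induction. The right side of~\eqref{eq:recursion} is therefore strictly
increasing in $k$, while $\sigma_k$ is positive and non-increasing, so $v_k$ is
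strictly increasing.

For a general solution $u$, comparing the recursions~\eqref{eq:u}
and~\eqref{eq:recursion} gives $u=\kappa v$, where $\kappa(1-2\lambda)=1-2c$.
Then $c=\kappa\lambda$, which forces $\kappa=1$. This completes the proof of
Theorem~\ref{thm:speeds}.\qed

{\small
\begin{thebibliography}{KOSTY06}

\bibitem[ABFG26]{ABFG}
I.~Armend\'ariz, P.~Blanc, P.~A.~Ferrari, D.~Gabrielli.
Slot decomposition of continuous Box-Ball Systems. arXiv:2606.20948.

\bibitem[BD91]{BD}
D.~Boivin, Y.~Derriennic.
The ergodic theorem for additive cocycles of $\Z^d$ or $\mathbb R^d$.
\emph{Ergodic Theory Dynam. Systems} 11 (1991), 19--39.

\bibitem[CS21]{CS}
D.~A.~Croydon, M.~Sasada.
Generalized hydrodynamic limit for the box-ball system.
\emph{Comm. Math. Phys.} 383 (2021). arXiv:2003.06526.

\bibitem[FG20]{FG}
P.~A.~Ferrari, D.~Gabrielli.
BBS invariant measures with independent soliton components.
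\emph{Electron. J. Probab.} 25 (2020). arXiv:1812.02437.

\bibitem[FNRW21]{FNRW}
P.~A.~Ferrari, C.~Nguyen, L.~T.~Rolla, M.~Wang.
Soliton decomposition of the Box-Ball System.
\emph{Forum Math. Sigma} 9 (2021). arXiv:1806.02798.

\bibitem[Har71]{Har}
T.~E.~Harris.
Random measures and motions of point processes.
\emph{Z. Wahrsch. Verw. Gebiete} 18 (1971), 85--115.

\bibitem[KMP20]{KMP}
A.~Kuniba, G.~Misguich, V.~Pasquier.
Generalized hydrodynamics in box-ball system.
\emph{J. Phys. A} 53 (2020). arXiv:2004.01569.

\bibitem[KNTW18]{KNTW}
S.~Kakei, J.~J.~C.~Nimmo, S.~Tsujimoto, R.~Willox.
Linearization of the box-ball system: an elementary approach.
\emph{J. Integrable Syst.} 3 (2018). arXiv:1709.10195.

\bibitem[KOSTY06]{KOSTY}
A.~Kuniba, M.~Okado, R.~Sakamoto, T.~Takagi, Y.~Yamada.
Crystal interpretation of Kerov--Kirillov--Reshetikhin bijection.
\emph{Nuclear Phys. B} 740 (2006), 299--327.

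\bibitem[MIT06]{MIT}
J.~Mada, M.~Idzumi, T.~Tokihiro.
On the initial value problem of a periodic box-ball system.
\emph{J. Phys. A} 39 (2006). arXiv:nlin/0608037.

\bibitem[MSSS24]{MSSS}
M.~Mucciconi, M.~Sasada, T.~Sasamoto, H.~Suda.
Relationships between two linearizations of the box-ball system:
Kerov--Kirillov--Reshetikhin bijection and slot configuration.
\emph{Forum Math. Sigma} 12 (2024). arXiv:2301.00132.

\bibitem[OSS24]{OSS}
S.~Olla, M.~Sasada, H.~Suda.
Scaling limits of solitons in the box-ball system. arXiv:2411.14818.

\bibitem[Sud23]{Suda}
H.~Suda.
Seat number configuration of the box-ball system, and its relation to the
10-elimination and invariant measures. arXiv:2312.15358.

\bibitem[Tak05]{Tak}
T.~Takagi.
Inverse scattering method for a soliton cellular automaton.
\emph{Nuclear Phys. B} 707 (2005), 577--601.

\bibitem[TM97]{TM}
D.~Takahashi, J.~Matsukidaira.
Box and ball system with a carrier and ultradiscrete modified KdV equation.
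\emph{J. Phys. A} 30 (1997), L733--L739.

\bibitem[TS90]{TS}
D.~Takahashi, J.~Satsuma.
A soliton cellular automaton.
\emph{J. Phys. Soc. Japan} 59 (1990), 3514--3519.

\end{thebibliography}
}

\end{document}
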